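\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\orn}{\vec r}
\newcommand{\E}{\mathbb E}
\newcommand{\GM}{\operatorname{GM}}

\title{The sharp exponent for oriented Ramsey numbers\\ of graded digraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that a graded digraph with $n$ vertices and maximum in-degree $d$ is contained in every tournament on $2^{d+O(d^{6/7})}n$ vertices, whatever its out-degrees are. The base $2$ is optimal. The best previous bound, due to Morawski and Wigderson, had base $16$ and grew linearly with the maximum out-degree. For the oriented $d$-dimensional hypercube, we lower the upper bound from $17^{d+o(d)}$ to $3^{d+o(d)}$.

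We also prove that a linear bound needs only bounded degeneracy: a $d$-degenerate digraph with $n$ vertices and graded bandwidth $w$ has oriented Ramsey number at most $2^{O(dw)}n$.
\end{abstract}

\section{Introduction}

\subsection{Background}
For a graph $G$, let $r(G)$ be the least $N$ for which every red--blue coloring of the edges of $K_N$ has a monochromatic copy of $G$. A graph is \emph{$d$-degenerate} if its vertices can be ordered so that each has at most $d$ earlier neighbors. Lee \cite{Lee} proved the conjecture of Burr and Erd\H{o}s \cite{BE} that $r(G)=O_d(n)$ for $d$-degenerate graphs on $n$ vertices. The constants in such results have recently been much improved. Dragani\'c and Sudakov \cite{DS} obtained $r(G)\le 2^{O(\Delta)}n$ for graphs of maximum degree $\Delta$, and Chen and Lin \cite{CL} obtained $r(G)\le 2^{O(d\chi)}n$ for $d$-degenerate graphs of chromatic number $\chi$.

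The corresponding parameter for an acyclic digraph $D$ is its \emph{oriented Ramsey number} $\orn(D)$, the least $N$ for which $D$ is a subgraph of all $N$-vertex tournaments. Here sparsity alone does not give a linear bound. Answering a question of Buci\'c, Letzter and Sudakov \cite{BLS}, Fox, He and Wigderson \cite{FHW} constructed bounded-degree acyclic digraphs whose oriented Ramsey numbers exceed any prescribed power of $n$. For bounded degeneracy the growth can even be super-polynomial \cite{BMSW1}. (The maximum degree and degeneracy of a digraph are those of its underlying graph.) Some restriction on the placement of the edges is therefore needed.

\begin{definition}
A digraph $D$ has \emph{graded bandwidth} at most $w$ if $V(D)$ has a partition into \emph{layers} $V_1,\dots,V_h$ such that each edge goes from some $V_i$ to some $V_j$ with $1\le j-i\le w$. When this holds with $w=1$, we call $D$ \emph{graded}.
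\end{definition}

The standard example of a graded digraph is the grid $\vec\Gamma_{d,k}$ on $[k]^d$, in which an edge increases one coordinate by $1$. For $k=2$ this is the oriented hypercube $\vec Q_d$. Improving a polynomial bound from \cite{FHW}, Morawski and Wigderson proved the following.

\begin{theorem}[\cite{MW}]\label{thm:MW}
Every $n$-vertex graded digraph $D$ with maximum in-degree $d\ge1$ and maximum out-degree $\Delta^+$ satisfies $\orn(D)\le 10^9\Delta^+d^2\,2^{4d}n$.
\end{theorem}

They also showed that $\orn(\vec Q_d)=O(d^3 17^d)$, and that exponential dependence on the degree is unavoidable. Brada\v{c}, Morawski, Sudakov and Wigderson \cite{BMSW2} later proved that $\orn(D)\le 3^{57\Delta w}n$ for digraphs of maximum degree $\Delta$ and graded bandwidth $w$. To our knowledge, the bounds of \cite{MW} have remained the best ones for graded digraphs and for the hypercube.

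\subsection{Main results}
Our main result reduces the exponent $4d$ in Theorem~\ref{thm:MW} to $(1+o(1))d$ and removes the dependence on the out-degree.

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ such that every $n$-vertex graded digraph $D$ with maximum in-degree at most $d$, where $d\ge1$, satisfies
\[
\orn(D)\le 2^{d+Cd^{6/7}}n.
\]
\end{theorem}

Reversing all edges gives the same statement for out-degrees. The constant $C$ in our proof is large, so the gain over Theorem~\ref{thm:MW} occurs when $d$ or $\Delta^+$ is large. A routine first-moment calculation shows that the leading term of the exponent is correct.

\begin{proposition}\label{prop:lower}
For all $d\ge1$ and $n\ge d^2+d$, there is an $n$-vertex graded digraph $D$ with maximum in-degree $d$ and $\orn(D)>2^{d-5}n$.
\end{proposition}

Thus the best constant $c_d$ for which $\orn(D)\le c_d|V(D)|$ holds for all graded digraphs of maximum in-degree $d$ is $c_d=2^{(1+o(1))d}$. The case $n=d^2+d$ shows that the base $2$ remains optimal if one allows a factor polynomial in the maximum degree, as Theorem~\ref{thm:MW} does.

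Our proof charges each vertex only for its own in-degree. This gives the following bounds for grids and hypercubes.

\begin{corollary}\label{cor:cube}
For all $d\ge1$ and $k\ge2$ we have $\orn(\vec\Gamma_{d,k})\le 2^{Cd^{6/7}}(2k-1)^d$. In particular, $\orn(\vec Q_d)\le 3^{d+o(d)}$.
\end{corollary}

In terms of the order $n=2^d$ of the hypercube, the exponent of $n$ drops from $\log_2 17\approx4.09$ to $\log_2 3\approx1.58$. A recent preprint of OpenAI \cite{OAI} gives the linear bound $r(Q_d)=O(2^d)$ for the undirected hypercube, but we know of no way to deduce a bound on $\orn(\vec Q_d)$ from that statement.

Our second result allows the in-degrees and out-degrees to be unbounded simultaneously.

\begin{theorem}\label{thm:degenerate}
There is an absolute constant $C'$ such that, for all $d,w\ge1$, every $d$-degenerate digraph $D$ with $n$ vertices and graded bandwidth at most $w$ satisfies $\orn(D)\le 2^{C'dw}n$.
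\end{theorem}

For $w=1$ this is the full analogue of the Burr--Erd\H{o}s conjecture for graded digraphs, and it is tight up to the value of $C'$. For general $w$, it replaces maximum degree by degeneracy in the theorem of \cite{BMSW2}, with a larger constant in the exponent.

Both proofs move along a median order of the tournament, following \cite{paths,MW}. The proof of Theorem~\ref{thm:main} is a form of dependent random choice \cite{FSsurvey}. That method gives base $2$ for undirected graphs with two layers \cite{CFS,Lee}, while the exponent $4d$ appears in the bound of Fox and Sudakov \cite{FS} for degenerate bipartite graphs. Our main new tool is a class of non-uniform distributions on candidate sets, which can be renewed at each layer with no accumulating loss. They are built by conditional resampling, in the spirit of the entropy approach to Sidorenko's conjecture \cite{LS}. From Lee \cite{Lee} we take the use of negative moments, and the idea of embedding the most constrained vertices of a layer first. In Theorem~\ref{thm:degenerate}, the target sets are common neighborhoods of parts of a random transitive subtournament. This is a directed version of the construction of Chen and Lin \cite{CL}; see also \cite{DS}.

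Section~\ref{sec:main} contains the proofs of Theorem~\ref{thm:main}, Corollary~\ref{cor:cube} and Proposition~\ref{prop:lower}. Theorem~\ref{thm:degenerate} is proved in Section~\ref{sec:degenerate}, and Section~\ref{sec:conclusion} lists some open problems.

\paragraph{Notation:} The host tournament is always $T$. For a set or tuple $L$ of its vertices, $N^+(L)$ and $N^-(L)$ are the common out- and in-neighborhoods of $L$ in $T$, with $N^\pm(\varnothing)=V(T)$. Tuples may have repeated entries, and $L\subseteq X$ means that all entries of $L$ lie in $X$. For a set $A$ of coordinates, $L_A$ is the restriction of $L$ to $A$ and $L_{-A}$ is its restriction to the other coordinates. We write $\E_{L\in X^\ell}$ for the uniform average over $X^\ell$, and $e(X,Y)$ for the number of edges directed from $X$ to $Y$. For $v\in V(D)$, its in-neighborhood is $N_D^-(v)$ and its in-degree is $d^-(v)$.

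\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

We prove the following statement, which clearly implies Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:local}
There is an absolute constant $C$ such that every graded digraph $D$ with maximum in-degree at most $d$, where $d\ge1$, satisfies
\[
\orn(D)\le 2^{Cd^{6/7}}\sum_{v\in V(D)}2^{d^-(v)}.
\]
\end{theorem}

\begin{proof}[Proof of Corollary~\ref{cor:cube}]
The in-degree of a vertex of $\vec\Gamma_{d,k}$ is the number of its coordinates that exceed $1$. Hence the sum in Theorem~\ref{thm:local} equals $(1+2(k-1))^d$.
\end{proof}

\subsection{Proof outline}
We embed $V_1,V_2,\dots$ in turn into intervals $I_1,I_2,\dots$ of a median order. Before embedding $V_i$, we choose a random $\ell$-tuple $L$ in $I_{i+1}$, and we then place all of $V_i$ inside $N^-(L)$. The entries of $L$ are thus candidates for every $v\in V_{i+1}$. If the images of the in-neighbors of $v$ reveal little about $L$, then many other tuples could have played the role of $L$, and so $v$ has many candidates. Ideally each in-neighbor reveals one bit about each entry of $L$, namely the direction of one edge. This accounts for the factor $2^{d^-(v)}$.

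A uniformly random candidate may reveal much more than this. In \cite{MW} the loss is absorbed by taking $\ell=2d$, which itself costs an exponential factor. We take $\ell=o(d)$, and equip each vertex with a \emph{sampler}: a rule for choosing its image that is well spread and reveals only about $b$ bits about a random set of $b$ entries of $L$, given the other entries.

The main task is to show that samplers for one layer produce samplers for the next. Section~\ref{sec:stable} supplies the tuples from which $L$ is drawn. In Section~\ref{sec:samplers} we build a sampler from any family of tuples that branches sufficiently, and deduce that tuples which admit no sampler are rare in a strong sense. Section~\ref{sec:layer} uses this to embed one layer, and Section~\ref{sec:finish} carries out the induction.

Throughout Section~\ref{sec:main} we use the parameters
\[
q=\max\{16,\lceil(4d)^{1/7}\rceil\},\qquad b=q^3,\qquad t=q^4,\qquad \ell=q^5,
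\]
\[
\Lambda=2^{q^6},\qquad \rho=2^{(q+1)^3},\qquad \beta=q^3-3q^2.
\]
Thus $d\le q^7/4$, and we can afford to lose any fixed power of $\Lambda$.

\subsection{Median orders and stable tuples}\label{sec:stable}
Fix a \emph{median order} of $T$, that is, an ordering of $V(T)$ with as many forward edges as possible. Intervals refer to this order. The first vertex of an interval dominates at least half of its other vertices, since otherwise moving it to the end of the interval would create more forward edges. We use this in the same way as \cite{paths,MW}.

\begin{lemma}\label{lem:median}
Let $z,N'\in\mathbb N$, and let $X$ be a non-empty subset of an interval $I$ that is followed by at least $z|I|+N'$ vertices. Among the first $z|I|+N'$ of these vertices there is an interval $I'$ of length $N'$ with $e(X,I')\ge\frac12(1-\frac1z)|X||I'|$.
\end{lemma}

\begin{proof}
Let $m$ be the least multiple of $N'$ with $m\ge z|I|$, and let $J$ consist of the $m$ vertices after $I$. If $x\in X$ is followed by $a$ vertices of $I$, then it has at least $(a+m)/2-a\ge\frac12(1-\frac1z)m$ out-neighbors in $J$. Split $J$ into intervals of length $N'$ and average.
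\end{proof}

If we start with an initial interval and apply the lemma repeatedly, producing intervals of lengths $N_1,N_2,\dots$, then $(z+1)\sum_iN_i$ vertices always suffice.

For $Z\subseteq V(T)$ and an $\ell$-tuple $L$, put $Z(L)=Z\cap N^+(L)$. We call $L$ \emph{$Z$-stable} if $Z(L)\ne\varnothing$ and
\begin{equation}\label{eq:stable}
|Z\cap N^+(L_{-A})|\le 2^{(1+1/q)|A|}\,|Z(L)|\qquad\text{for all }A\subseteq[\ell].
\end{equation}

\begin{lemma}\label{lem:stable}
Let $z=2q^6$, and let $X,I'$ be non-empty sets with $e(X,I')\ge\frac12(1-\frac1z)|X||I'|$. There are a set $Z\subseteq I'$ and a family $\mathcal L\subseteq X^\ell$ with $|\mathcal L|\ge\Lambda^{-5}|X|^\ell$ such that each $L\in\mathcal L$ is $Z$-stable and satisfies $|Z(L)|\ge\Lambda^{-5}|I'|$.
\end{lemma}

\begin{proof}
By convexity, $\E_{K\in X^z}|I'\cap N^+(K)|\ge2^{-z}(1-1/z)^z|I'|\ge2^{-z-2}|I'|$. Hence at least a $2^{-z-3}$-fraction of all $K\in X^z$ satisfy $|I'\cap N^+(K)|\ge2^{-z-3}|I'|$. For each such $K$, choose $J\subseteq[z]$ maximizing
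\[
2^{(1+1/q)|J|}\,|I'\cap N^+(K_J)|.
\]
Comparison with $[z]$ gives $(1+1/q)|J|\ge z/q-3$, so $|J|\ge\ell$. Some set $J$ is chosen for a family $\mathcal K\subseteq X^z$ of density at least $2^{-2z-3}\ge\Lambda^{-5}$.

Take an $\ell$-set $J_0\subseteq J$. By averaging, we can fix the entries of $K$ outside $J_0$ so that the family $\mathcal L$ of values of $K_{J_0}$ completing them to a member of $\mathcal K$ has density at least $\Lambda^{-5}$. Put $Z=I'\cap N^+(K_{J\setminus J_0})$. For $L\in\mathcal L$ we have $Z(L)=I'\cap N^+(K_J)$, which has size at least $2^{-z-3}|I'|$. The maximality of $J$ gives \eqref{eq:stable}.
\end{proof}

\subsection{Samplers}\label{sec:samplers}
Let $\mathcal B$ consist of $[\ell]$ and all its $b$-element subsets. Give $[\ell]$ the weight $\lambda_{[\ell]}=1/b$, and give the $b$-sets equal weights $\lambda_B$ summing to $1-1/b$. Then
\begin{equation}\label{eq:size}
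\sum_{B\in\mathcal B}\lambda_B|B|\le b+\ell/b=(1+1/q)b.
\end{equation}
For non-negative numbers $(a_B)_{B\in\mathcal B}$, write $\GM_B(a_B)=\prod_Ba_B^{\lambda_B}$ for their weighted geometric mean. The AM--GM inequality and H\"older's inequality say that
\begin{equation}\label{eq:GM}
\GM_B(a_B)\le\sum_B\lambda_Ba_B
\qquad\text{and}\qquad
\sum_i\GM_B(a_{B,i})\le\GM_B\Big(\sum_ia_{B,i}\Big).
\end{equation}

\begin{definition}
Let $C,X\subseteq V(T)$ be non-empty and let $M\in\mathbb N$. Suppose that for every $B\in\mathcal B$ and $K\in X^{[\ell]\setminus B}$ we are given a probability distribution $\mu_B(\cdot\mid K)$ on $C$. For $L\in X^\ell$ and $y\in C$, put
\[
\nu_L(y)=\GM_B\big(\mu_B(y\mid L_{-B})\big)
\qquad\text{and}\qquad
m(L)=\sum_{y\in C\cap N^-(L)}\nu_L(y).
\]
These distributions form an \emph{$M$-sampler from $C$ to $X$} if
\begin{itemize}
\item[(S1)] the single distribution $\mu_{[\ell]}$ gives mass at most $1/M$ to each vertex, and
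\item[(S2)] $m(L)>0$ for all $L\in X^\ell$, and $\E_{L\in X^\ell}\,m(L)^{-t/2}\le\rho^{t/2}$.
\end{itemize}
\end{definition}

Every sampler has $M\le|C|$ by (S1), and $m(L)\le1$ by \eqref{eq:GM}. By (S2) and Jensen's inequality,
\begin{equation}\label{eq:moments}
\E_{L\in X^\ell}\,m(L)^{-s}\le\rho^s\qquad\text{for all }0\le s\le t/2.
\end{equation}
If some $x\in C$ dominates all of $X$, then the point masses at $x$ form a $1$-sampler from $C$ to $X$.

To obtain larger values of $M$ we use trees. A non-empty family $\mathcal G\subseteq C^t$ is an \emph{$M$-ary tree} if, for each $k\in[t]$, every prefix of length $k-1$ occurring in $\mathcal G$ extends to exactly $M$ prefixes of length $k$ occurring in $\mathcal G$.

\begin{lemma}\label{lem:tree}
Let $\mathcal G\subseteq C^t$ be an $M$-ary tree and let $Y\subseteq V(T)$ be non-empty. Suppose that each $G\in\mathcal G$ is assigned a set $X_G\subseteq Y\cap N^+(G)$ with $|X_G|\ge2^{-(1+1/q)(t+b)}|Y|$. Then for some $G\in\mathcal G$ there is an $M$-sampler from $C$ to $X_G$.
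\end{lemma}

\begin{proof}
Choose $G=(x_1,\dots,x_t)\in\mathcal G$ uniformly, and then $L\in X_G^\ell$ uniformly. We write $p(\cdot\mid\cdot)$ for conditional probabilities in this experiment, evaluated at the actual outcome, and $x_{<k}$ for $(x_1,\dots,x_{k-1})$. For $k\in[t]$ and $B\in\mathcal B$, let $\mu_{k,B}(\cdot\mid L_{-B})$ be the conditional distribution of $x_k$ given $x_{<k}$ and $L_{-B}$. Put
\[
\nu_k(y)=\GM_B\big(\mu_{k,B}(y\mid L_{-B})\big)
\qquad\text{and}\qquad
m_k=\sum_{y\in C\cap N^-(L)}\nu_k(y).
\]
Both depend only on $x_{<k}$ and $L$, and $m_k\ge\nu_k(x_k)>0$. Consider the random variables
\[
\xi=\prod_{k=1}^t\frac{\nu_k(x_k)}{m_k\,p(x_k\mid x_{<k},L)}
\qquad\text{and}\qquad
\zeta=\GM_B\left(\frac1{|Y|^{|B|}\,p(L_B\mid L_{-B})}\right).
\]
Given $L$ and $x_{<k}$, every possible value of $x_k$ lies in $N^-(L)$, so the $k$th factor of $\xi$ has conditional expectation at most $1$. Hence $\E\xi\le1$. Given $L_{-B}$, the conditional expectation of $1/p(L_B\mid L_{-B})$ is the number of possible values of $L_B$, which is at most $|Y|^{|B|}$. Hence $\E\zeta\le1$ by \eqref{eq:GM}.

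By the chain rule and Bayes' formula,
\[
\xi\prod_{k=1}^tm_k
=\GM_B\left(\frac{p(G\mid L_{-B})}{p(G\mid L)}\right)
=\GM_B\left(\frac{p(L_B\mid L_{-B})}{p(L_B\mid G,L_{-B})}\right)
=\frac1\zeta\left(\frac{|X_G|}{|Y|}\right)^{\sum_B\lambda_B|B|}.
\]
Since $t+b=(1+1/q)t$, the hypothesis and \eqref{eq:size} show that the right-hand side is at least $\zeta^{-1}2^{-(1+1/q)^3bt}=\zeta^{-1}\rho^{-t}$. By the Cauchy--Schwarz inequality,
\[
\E\prod_{k=1}^tm_k^{-1/2}\le\rho^{t/2}\,\E\sqrt{\xi\zeta}\le\rho^{t/2}.
\]

Fix $G$ so that this bound also holds conditionally on $G$. For $K\in X_G^{[\ell]\setminus B}$, define $\mu_B(\cdot\mid K)=\frac1t\sum_k\mu_{k,B}(\cdot\mid K)$, using the prefixes of this $G$. Each $\mu_{k,[\ell]}$ is uniform on $M$ vertices, so (S1) holds. By \eqref{eq:GM} we have $\nu_L\ge\frac1t\sum_k\nu_k$, and therefore $m(L)\ge\frac1t\sum_km_k\ge\prod_km_k^{1/t}$. This gives (S2).
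\end{proof}

The next lemma says that if a stable tuple admits no sampler, then a typical set of $b$ of its entries can be predicted well from the others. The deletion procedure in its proof resembles the treatment of pseudo-cubes and one-inclusion graphs in learning theory \cite{CP,DSS}.

\begin{lemma}\label{lem:predict}
Let $C\subseteq X$ and $Z$ be vertex sets, let $M\in\mathbb N$, and suppose that $R=|X|/(2^\ell M)\ge1$. Let $\mathcal F$ be the family of $Z$-stable $L\in C^\ell$ for which there is no $M$-sampler from $C$ to $Z(L)$. Then there are functions $\kappa_B:X^\ell\to[0,\infty)$, for $B\in\mathcal B$, such that
\begin{itemize}
\item[(i)] for every fixed $L_{-B}$, the average of $\kappa_B(L)$ over $L_B\in X^B$ is at most $1$, and
\item[(ii)] $\GM_B(\kappa_B(L))\ge2^{-b}R^\beta$ for every $L\in\mathcal F$.
\end{itemize}
\end{lemma}

\begin{proof}
Fix $A\subseteq[\ell]$ with $|A|<b$, and let $\mathcal F_{-A}=\{L_{-A}:L\in\mathcal F\}$. For $k\notin A$, a \emph{$k$-line} is a subset of $X^{[\ell]\setminus A}$ obtained by fixing all coordinates except $k$. For each $t$-set $J\subseteq[\ell]\setminus A$, run the following procedure on a fresh copy of $\mathcal F_{-A}$. As long as some $k$-line with $k\in J$ contains at least one but fewer than $M$ remaining points, give these points the mark $k$ and delete them.

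We claim that all points are deleted. Otherwise, fix the values $K$ of a surviving point outside $A\cup J$, and view the survivors that agree with $K$ as a family of $t$-tuples indexed by $J$. Every line through one of them in a direction from $J$ contains at least $M$ of them. In particular, every proper prefix has at least $M$ extensions by one entry, so the family contains an $M$-ary tree $\mathcal G$. For each $G\in\mathcal G$, choose $L^G\in\mathcal F$ extending $G$ and $K$. By \eqref{eq:stable}, applied to $A\cup J$, the sets $Y=Z\cap N^+(K)$ and $X_G=Z(L^G)$ satisfy the hypothesis of Lemma~\ref{lem:tree}. Its conclusion contradicts the definition of $\mathcal F$, proving the claim.

Now combine the marks from all choices of $J$. Every point of $\mathcal F_{-A}$ has a mark in every $J$, so it lacks fewer than $t$ of the marks in $[\ell]\setminus A$. Each line is emptied at most once in each run, so a $k$-line contains at most $2^\ell M$ points with mark $k$. For $L\in X^\ell$, define
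\[
\kappa_{A,k}(L)=
\begin{cases}
(1+R)/2&\text{if $L_{-A}$ has mark $k$,}\\
1/2&\text{otherwise.}
\end{cases}
\]
This function does not depend on $L_A$, and its average over coordinate $k$ is always at most $1$.

To a sequence $(k_1,\dots,k_b)$ of distinct indices, associate the product $\prod_{j=1}^b\kappa_{\{k_1,\dots,k_{j-1}\},k_j}$. Averaging over the coordinates $k_1,k_2,\dots,k_b$ in this order shows that its average over these coordinates is at most $1$. For a $b$-set $B$, let $\kappa_B$ be the geometric mean of these products over all orderings of $B$, and let $\kappa_{[\ell]}=1$. Then (i) follows from the AM--GM inequality.

Finally, let $L\in\mathcal F$ and choose $(k_1,\dots,k_b)$ uniformly at random. Given $k_1,\dots,k_{j-1}$, the $j$th factor equals $(1+R)/2$ with probability at least $1-t/(\ell-b)\ge1-2/q$. Hence
\[
\log_2\GM_B(\kappa_B(L))\ge\Big(1-\frac1b\Big)\Big(-b+b\Big(1-\frac2q\Big)\log_2R\Big)\ge-b+\beta\log_2R.\qedhere
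\]
\end{proof}

\subsection{Embedding one layer}\label{sec:layer}
We now use the samplers of one layer to embed it and to obtain samplers for the next.

\begin{lemma}\label{lem:layer}
Let $U,V$ be consecutive, possibly empty, layers of a graded digraph $D$ with maximum in-degree at most $d$. Let $X\ne\varnothing$, and let $\mathcal L\subseteq X^\ell$ be a family of at least $\Lambda^{-5}|X|^\ell$ tuples, all $Z$-stable. Suppose that each $u\in U$ has an $M_u$-sampler from a set $C_u$ to $X$, where $\sum_{u\in U}1/M_u\le\Lambda^{-8}$.

Then there are $L\in\mathcal L$ and an injection $\phi:U\to V(T)$ with $\phi(u)\in C_u$ for all $u$, such that each $v\in V$ has an $M_v$-sampler from $C_v=X\cap N^+(\phi(N_D^-(v)))$ to $Z(L)$, where
\[
\sum_{v\in V}\frac1{M_v}\le\frac{\Lambda^9}{|X|}\sum_{v\in V}2^{d^-(v)}.
\]
\end{lemma}

\begin{proof}
Write $\mu_{u,B}$, $\nu_{u,L}$ and $m_u(L)$ for the data of the sampler of $u$, and put
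\[
\theta_u(L)=\frac1{M_u}\left(\frac2{m_u(L)}\right)^b.
\]
As $b\le t/2$ and $(2\rho)^b\le\Lambda^2$, \eqref{eq:moments} gives $\E_{L\in X^\ell}\sum_u\theta_u(L)\le\Lambda^{-6}$. By Markov's inequality, the family $\mathcal L^*$ of all $L\in\mathcal L$ with $\sum_u\theta_u(L)\le1$ has density at least $\Lambda^{-5}-\Lambda^{-6}\ge\Lambda^{-6}$ in $X^\ell$.

Choose $L\in\mathcal L^*$ uniformly, and embed the vertices of $U$ in non-increasing order of $\theta_u(L)$. The $j$th vertex $u$ has $\theta_u(L)\le1/j$, so the set $F$ of vertices of $C_u$ used before its turn has size at most $1/\theta_u(L)$. By \eqref{eq:GM} and (S1),
\[
\sum_{y\in F}\nu_{u,L}(y)\le\GM_B\big(\mu_{u,B}(F\mid L_{-B})\big)\le\left(\frac{|F|}{M_u}\right)^{1/b}\le\frac{m_u(L)}2.
\]
We may therefore choose $\phi(u)\in(C_u\cap N^-(L))\setminus F$ with probability proportional to $\nu_{u,L}$. The map $\phi$ is injective. Whatever the earlier choices were, $\phi(u)=y$ has conditional probability at most $2\nu_{u,L}(y)/m_u(L)$.

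Fix $v\in V$. We have $L\subseteq C_v$, and each entry of $L$ dominates $Z(L)$, so there is a $1$-sampler from $C_v$ to $Z(L)$. Let $M_v$ be the largest power of two for which there is an $M_v$-sampler from $C_v$ to $Z(L)$. By linearity of expectation, it suffices to prove that $\E[1/M_v]\le\Lambda^92^r/|X|$, where $r=d^-(v)$.

Let $u_1,\dots,u_r$ be the in-neighbors of $v$, and put $W=W(L)=\prod_{j=1}^r(2/m_{u_j}(L))\ge1$. The probability that a given tuple $L$ is chosen and $(\phi(u_1),\dots,\phi(u_r))$ equals a given tuple $S=(y_1,\dots,y_r)\in\prod_jC_{u_j}$ is at most
\begin{equation}\label{eq:joint}
\frac{\Lambda^6}{|X|^\ell}\,W(L)\,\GM_B\Big(\prod_{j=1}^r\mu_{u_j,B}(y_j\mid L_{-B})\Big).
\end{equation}

Put $R_v=|X|/(2^{\ell+1}M_v)$, and consider a possible value $R\ge1$ of $R_v$. Write $R=|X|/(2^\ell M)$, so that $R_v=R$ means $2M_v=M$. For each $S$, apply Lemma~\ref{lem:predict} with this $M$ and $C=X\cap N^+(S)$, obtaining $\mathcal F_S$ and $\kappa_{B,S}$. If $R_v=R$, then $L\in\mathcal F_S$ by the maximality of $M_v$. Hence (ii), \eqref{eq:joint} and \eqref{eq:GM} give
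\[
2^{-b}R^\beta\,\E\left[\frac{\mathbf 1_{R_v=R}}W\right]
\le\Lambda^6\sum_B\lambda_B\,\E_{L\in X^\ell}\sum_S\kappa_{B,S}(L)\prod_{j=1}^r\mu_{u_j,B}(y_j\mid L_{-B})
\le\Lambda^6.
\]
For the last step, first average over $L_B$ using (i), and then sum over $S$. The possible values of $R_v$ lie in a geometric progression with ratio $2$. Dividing by $R$ and summing over the values $R\ge1$, we get
\begin{equation}\label{eq:tail}
\E\left[\mathbf 1_{R_v\ge1}\frac{R_v^{\beta-1}}W\right]\le2^{b+1}\Lambda^6.
\end{equation}

Next we bound $W$. Since $q\ge16$, we have $\beta-2\ge q^3/2$ and $1+(q+1)^3\le(1+8/q)(\beta-2)$. As $r\le q^7/4$, the first inequality gives $r/(\beta-2)\le t/2$. H\"older's inequality for the $r$ factors of $W$, followed by \eqref{eq:moments}, now yields
\begin{equation}\label{eq:W}
\E W^{1/(\beta-2)}\le\Lambda^6\,\E_{L\in X^\ell}W(L)^{1/(\beta-2)}\le\Lambda^6(2\rho)^{r/(\beta-2)}\le\Lambda^62^{(1+8/q)r}\le\Lambda^82^r.
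\end{equation}
By considering whether $R_v^{\beta-2}$ exceeds $W$, we see that
\[
R_v\le W^{1/(\beta-2)}+\mathbf 1_{R_v\ge1}\frac{R_v^{\beta-1}}W.
\]
Thus \eqref{eq:tail} and \eqref{eq:W} give $\E R_v\le\Lambda^82^{r+1}$, and so $\E[1/M_v]\le2^{\ell+2}\Lambda^82^r/|X|\le\Lambda^92^r/|X|$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:local}}\label{sec:finish}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
Let $V_1,\dots,V_h$ be the layers of $D$, which we may assume are non-empty, and put $V_0=V_{h+1}=\varnothing$. Define
\[
N_i=\Lambda^{22}\sum_{v\in V_i}2^{d^-(v)}\quad\text{for }i\in[h],\qquad N_{h+1}=N_{h+2}=1.
\]
Let $z=2q^6$, and let $T$ be a tournament on $(z+1)\sum_iN_i$ vertices. For $i=0,1,\dots,h+1$ in turn, we obtain
\begin{itemize}
\item disjoint intervals $I_1,\dots,I_{i+1}$ with $|I_j|=N_j$, each produced from the previous one by Lemma~\ref{lem:median}, and a set $X_{i+1}\subseteq I_{i+1}$ with $|X_{i+1}|\ge\Lambda^{-5}N_{i+1}$;
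\item an embedding $\phi$ of $D[\bigcup_{j<i}V_j]$ that maps each $V_j$ into $I_j$;
\item for each $u\in V_i$, a set $C_u\subseteq I_i\cap N^+(\phi(N_D^-(u)))$ and an $M_u$-sampler from $C_u$ to $X_{i+1}$, with $\sum_{u\in V_i}1/M_u\le\Lambda^{-8}$.
\end{itemize}
For $i=0$, let $X_1=I_1$ consist of the first $N_1$ vertices.

Suppose we have these objects for some $i\le h$. Apply Lemma~\ref{lem:median} to $X_{i+1}\subseteq I_{i+1}$ to find $I_{i+2}$, and Lemma~\ref{lem:stable} to find $Z\subseteq I_{i+2}$ and $\mathcal L\subseteq X_{i+1}^\ell$. Then apply Lemma~\ref{lem:layer} with $U=V_i$, $V=V_{i+1}$ and $X=X_{i+1}$. This extends $\phi$ to $V_i$ and selects $L\in\mathcal L$. The set $X_{i+2}=Z(L)$ has size at least $\Lambda^{-5}N_{i+2}$, and the new samplers satisfy
\[
\sum_{v\in V_{i+1}}\frac1{M_v}\le\frac{\Lambda^{14}}{N_{i+1}}\sum_{v\in V_{i+1}}2^{d^-(v)}\le\Lambda^{-8}.
\]
This completes the inductive step. At $i=h+1$ all of $D$ is embedded, so
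\[
\orn(D)\le(z+1)\sum_iN_i\le\Lambda^{23}\sum_{v\in V(D)}2^{d^-(v)}.
\]
Since $\log_2\Lambda=q^6=O(d^{6/7})$, the theorem follows.
\end{proof}

\subsection{The lower bound}

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
Let $D$ consist of $d$ vertices, each dominating the same $m=n-d\ge d^2$ further vertices. In a uniformly random tournament on $N=\lfloor2^{d-4}m\rfloor$ vertices, the expected number of copies of $D$ is at most
\[
N^d\binom Nm2^{-dm}\le2^{d^2}m^d\Big(\frac e{16}\Big)^m\le\Big(\frac{2\cdot2.1\cdot e}{16}\Big)^m<1.
\]
Here we used $d\le\sqrt m$ and $m^{1/\sqrt m}\le e^{2/e}<2.1$. Hence $\orn(D)>2^{d-4}m\ge2^{d-5}n$.
\end{proof}

\section{Proof of Theorem \ref{thm:degenerate}}\label{sec:degenerate}

\subsection{Proof outline}
We now embed $D$ in a degeneracy order. This order may jump between layers, so the target sets of all vertices have to be chosen in advance. As in \cite{CL,Lee}, we ask that the sizes of their common neighborhoods have a bounded negative moment.

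A union bound over the layers is not available, because their number is unbounded. In Section~\ref{sec:greedy} we therefore embed greedily, keeping a separate potential for each block of $w$ layers. The potential also accounts for the vertices already used, so the target sets may overlap. In Section~\ref{sec:targets} we obtain the target sets from a random chain of transitive subtournaments.

The parameters of Section~\ref{sec:main} are no longer in use. Throughout this section,
\[
\ell=3d\qquad\text{and}\qquad f(m)=\frac1{(m+1)(m+2)\cdots(m+\ell)}\quad\text{for integers }m\ge0.
\]
We use $f(m)$ in place of $m^{-\ell}$ because of the identity
\begin{equation}\label{eq:f}
m\big(f(m-1)-f(m)\big)=\ell f(m)\qquad\text{for }m\ge1.
\end{equation}

\subsection{A greedy embedding}\label{sec:greedy}
For adjacent $u,v\in V(D)$ and $y\in V(T)$, let $\Gamma_{uv}(y)$ be $N^+(y)$ if the edge is directed from $u$ to $v$, and $N^-(y)$ otherwise.

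\begin{lemma}\label{lem:greedy}
Let the vertices of an acyclic digraph $D$ be ordered so that each has at most $d$ earlier neighbors. Let $W_1,\dots,W_h$ partition $V(D)$ into non-empty sets, with every edge inside a part or between consecutive parts. Let $K\ge2^{16d}$, and let $I_1,\dots,I_h\subseteq V(T)$ be disjoint with $|I_j|\ge K^2|W_j|$. For $v\in W_j$, put $N_v=|I_j|$ and let $A_v\subseteq I_j$. Suppose that each $v$, with earlier neighbors $u_1,\dots,u_r$, satisfies
\begin{equation}\label{eq:Y}
\frac{N_v^\ell}{N_{u_1}\cdots N_{u_r}}\sum_{y_1\in A_{u_1},\dots,y_r\in A_{u_r}}f\Big(\Big|A_v\cap\bigcap_{s=1}^r\Gamma_{u_sv}(y_s)\Big|\Big)\le K^d.
\end{equation}
Then $T$ contains a copy of $D$.
\end{lemma}

\begin{proof}
Going backwards through the order, define the weight of $u\in W_j$ by
\[
\omega_u=\frac1{|W_j|}+\frac1{6d}\sum_{v\text{ a later neighbor of }u}\omega_v.
\]
If $\Omega$ is the largest total weight of a part, then $\Omega\le1+3d\Omega/(6d)$, so $\Omega\le2$.

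We embed the vertices in the given order. For an unembedded vertex $v$, let $C_v$ be the set of unused vertices of $A_v$ that are correctly joined to the images of its embedded neighbors. Let $r_v$ be the number of its earlier neighbors that are still unembedded. Let $Y_v$ be the left-hand side of \eqref{eq:Y}, computed with $C_v$ in place of $A_v$ and with only these $r_v$ neighbors. The variables $y_s$ still range over the original sets $A_{u_s}$. Put
\[
P_v=Y_v^{1/(\ell-2r_v)}\qquad\text{and}\qquad\Phi_j=\sum_{v\in W_j}\omega_v\Big(P_v+\frac{r_vK}d\Big).
\]
An embedded vertex keeps the values $P_v$ and $r_v=0$ that it had when its turn came. Since $\ell-2r_v\ge d$, we initially have $P_v\le K$ and $\Phi_j\le4K$. We show that the embedding can be completed while keeping $\Phi_j\le8K$ for all $j$.

Suppose this has held so far, and let $u\in W_i$ be the next vertex. Then $P_u\le8K|W_i|\le N_u/(2\ell)$, while $P_u=N_uf(|C_u|)^{1/\ell}\ge N_u/(|C_u|+\ell)$. It follows that
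\begin{equation}\label{eq:candidates}
|C_u|\ge\frac{N_u}{2P_u}>0.
\end{equation}
Consider mapping $u$ to a uniformly random $y\in C_u$, and denote the resulting values by primes. Two kinds of unembedded vertices $v\ne u$ are affected.

First, let $v$ be a neighbor of $u$. Then $C_v'=C_v\cap\Gamma_{uv}(y)$, a set which automatically excludes $y$. Summing the resulting expression for $Y_v'$ over all $y\in A_u$ gives $N_uY_v$, so $\E Y_v'\le2P_uY_v$ by \eqref{eq:candidates}. Put $a=1/(\ell-2r_v+2)$. By Jensen's inequality and the weighted AM--GM inequality,
\begin{equation}\label{eq:neighbor}
4\,\E P_v'\le4(2P_u)^aP_v^{1-2a}
=P_v^{1-2a}\Big(\frac{P_u}{72d}\Big)^a\big(144d\cdot4^{1/a}\big)^a
\le P_v+\frac{P_u}{72d}+\frac Kd,
\end{equation}
where we used $1/a\le3d$ and $144d^2\,4^{3d}\le K$.

Second, let $v\in W_i$ be a non-neighbor of $u$. Then $C_v'=C_v\setminus\{y\}$, so $P_v'\ge P_v$. Applying \eqref{eq:f} to each term of $Y_v$ shows that the sum of $Y_v'-Y_v$ over all $y$ is at most $\ell Y_v$. Hence $\E Y_v'\le(1+\ell/|C_u|)Y_v$. As the exponent defining $P_v$ is at most $1/d$, concavity and \eqref{eq:candidates} give
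\begin{equation}\label{eq:nonneighbor}
\E[P_v'-P_v]\le\frac{3P_v}{|C_u|}\le\frac{6P_uP_v}{N_u}\le\frac{6\omega_uP_u}{K^2}P_v.
\end{equation}

Now consider four non-negative random variables. Three are the sums of $\omega_vP_v'$ over the vertices of the first kind in $W_{i-1}$, in $W_i$ and in $W_{i+1}$. The fourth is the sum of $\omega_v(P_v'-P_v)$ over the vertices of the second kind. Some $y\in C_u$ makes each of them at most four times its mean, as we see by dividing each non-zero variable by its mean and adding. Map $u$ to such a vertex $y$.

For a vertex of the first kind, the decrease of $r_v$ cancels the term $K/d$ in \eqref{eq:neighbor}. These vertices have total weight at most $6d\omega_u$, so they raise each of $\Phi_{i-1},\Phi_i,\Phi_{i+1}$ by at most $\omega_uP_u/12$. By \eqref{eq:nonneighbor} and $\Phi_i\le8K$, the vertices of the second kind raise $\Phi_i$ by at most $192\omega_uP_u/K\le\omega_uP_u/4$.

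In any part, the sum of $\omega_uP_u$ over the vertices embedded so far, including the current one, is at most the potential of that part before the current step, and hence at most $8K$. Adding the increases from all steps so far, we find that
\[
\Phi_j'\le4K+3\cdot\frac{8K}{12}+\frac{8K}4=8K
\]
for every $j$. So the process continues until $D$ is embedded.
\end{proof}

\subsection{Proof of Theorem \ref{thm:degenerate}}\label{sec:targets}
We first record a counting version of an argument from \cite{paths}. A tuple is \emph{transitive} if each of its entries dominates all later entries. We use the theorem of Stearns \cite{Stearns} that every tournament on $2^{m-1}$ vertices contains a transitive $m$-tuple.

\begin{lemma}\label{lem:transitive}
Let $k\ge3$, $|X|\ge2^{9k}$ and $e(X,I')\ge\frac38|X||I'|>0$. Then at least $(2^{-9k}|X|)^k$ transitive tuples $L\in X^k$ satisfy $|I'\cap N^+(L)|\ge2^{-8k}|I'|$.
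\end{lemma}

\begin{proof}
The set $X^*$ of vertices of $X$ with at least $|I'|/4$ out-neighbors in $I'$ has size at least $|X|/6\ge2^{-k}|X|$. Any $2^{8k}$ vertices of $X^*$ contain a transitive $8k$-tuple, and on average a vertex of $I'$ is dominated by at least $2k$ of its entries. By convexity, there are at least $|I'|$ pairs consisting of a $k$-subtuple and a common out-neighbor of it in $I'$. So some $k$-subtuple has at least $2^{-8k}|I'|$ common out-neighbors in $I'$. By double counting, the number of such tuples in $X^*$ is at least $\binom{|X^*|}k/\binom{2^{8k}}k\ge(2^{-8k}|X^*|)^k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:degenerate}]
Discard empty layers, and group the others into blocks $W_1,\dots,W_h$ of $w$ consecutive layers, the last block possibly having fewer. Every edge lies inside a block or goes from a block to the next one. Put
\[
k=2w\ell=6dw,\qquad \Theta=2^{35k^2/w}=2^{1260d^2w},\qquad K=2^{1263dw}.
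\]
Let $N_j=K^2|W_j|$ for $j\in[h]$ and $N_{h+1}=N_{h+2}=N_h$, so that $N_j\ge2^{17k}$ for all $j$. We show that every tournament $T$ on $15K^2n\ge5\sum_jN_j$ vertices contains $D$.

\medskip\noindent\emph{A random chain.}
Let $X_1=I_1$ consist of the first $N_1$ vertices of a median order. For $j=1,\dots,h+1$, suppose that $X_j\subseteq I_j$ has size at least $2^{-8k}N_j$. Let $I_{j+1}$ be the first interval of length $N_{j+1}$ satisfying the conclusion of Lemma~\ref{lem:median} with $z=4$. Choose $L_j\in X_j^k$ uniformly among the transitive tuples for which $X_{j+1}=I_{j+1}\cap N^+(L_j)$ has size at least $2^{-8k}N_{j+1}$. By Lemma~\ref{lem:transitive}, there are at least $(2^{-17k}N_j)^k$ choices.

The tuples $L_1,\dots,L_{j-1}$ determine $I_1,\dots,I_{j+1}$. Conditionally on them, the probability of any event concerning $(L_j,L_{j+1})$ is at most $2^{34k^2}$ times its probability under the uniform distribution on $I_j^k\times I_{j+1}^k$.

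Split each $L_j$ into $2w$ consecutive $\ell$-tuples $L^g$, indexed by $g\in\{j\}\times[2w]$, and order all indices lexicographically. For $j\in[h]$, let $\mathcal N_j$ be the set of indices whose first coordinate is $j-1$, $j$ or $j+1$. For $g\in\{j\}\times[2w]$ and $H\subseteq\mathcal N_j\setminus\{g\}$, put
\[
A(g,H)=I_j\cap\bigcap_{g'\in H,\ g'<g}N^+(L^{g'})\cap\bigcap_{g'\in H,\ g'>g}N^-(L^{g'}).
\]

A \emph{test} for $j$ is a sequence $\tau=((y_1,\epsilon_1),\dots,(y_r,\epsilon_r))$ with $0\le r\le d$, $y_s\in I_{j-1}\cup I_j\cup I_{j+1}$ and $\epsilon_s\in\{+,-\}$, where $I_0=\varnothing$. Let $\Gamma(\tau)=\bigcap_sN^{\epsilon_s}(y_s)$ and $\pi(\tau)=\prod_s1/N_{j_s}$, where $y_s\in I_{j_s}$. Then $\sum_\tau\pi(\tau)\le\sum_{r=0}^d6^r\le7^d$. Define
\[
\Sigma(g,H)=N_j^\ell\sum_{\tau:\ L^g\subseteq A(g,H)\cap\Gamma(\tau)}\pi(\tau)\,f\big(|A(g,H)\cap\Gamma(\tau)|\big),
\]
and call $(g,H)$ \emph{heavy} if $\Sigma(g,H)>7^d\Theta$. These definitions make sense for arbitrary $(L_j,L_{j+1})\in I_j^k\times I_{j+1}^k$. If the intervals and the tuples indexed by $H$ are fixed and $L^g$ is uniform in $I_j^\ell$, then $\E\Sigma(g,H)\le7^d$, because $m^\ell f(m)\le1$. In that case $(g,H)$ is heavy with probability at most $1/\Theta$.

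\medskip\noindent\emph{Avoiding many heavy pairs.}
For $j\in[h]$, let $E_j$ be the event that there are distinct $g_1,\dots,g_w\in\{j\}\times[2w]$ and sets $H_s\subseteq\mathcal N_j\setminus\{g_1,\dots,g_s\}$ such that all $w$ pairs $(g_s,H_s)$ are heavy. There are at most $(2w\cdot2^{6w})^w\le2^{7w^2}$ choices for these pairs. Fix one choice, and fix $L_1,\dots,L_{j-1}$. Under the uniform distribution, expose first all tuples other than the $L^{g_s}$, and then $L^{g_w},\dots,L^{g_1}$ in this order. This shows that all $w$ pairs are heavy with probability at most $\Theta^{-w}$. Therefore, in the random chain,
\[
\Pr[E_j\mid L_1,\dots,L_{j-1}]\le2^{34k^2+7w^2}\Theta^{-w}\le\frac14.
\]
Let $p_j$ be the probability that none of $E_1,\dots,E_j$ occurs, with $p_{-1}=p_0=1$. The events $E_1,\dots,E_{j-2}$ are determined by $L_1,\dots,L_{j-1}$, so $p_j\ge p_{j-1}-p_{j-2}/4$. By induction, $p_j\ge p_{j-1}/2>0$. Fix an outcome in which no $E_j$ occurs.

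\medskip\noindent\emph{The target sets.}
Start with all indices present. For a present index $g\in\{j\}\times[2w]$ with $j\le h$, let $H_g$ be the set of present indices in $\mathcal N_j\setminus\{g\}$. As long as some pair $(g,H_g)$ is heavy, remove one such $g$. For each $j\in[h]$, fewer than $w$ indices with first coordinate $j$ are removed, since otherwise the first $w$ of them would witness $E_j$. We can thus assign the layers in $W_j$, in order, to distinct surviving indices with first coordinate $j$. For a vertex $v$ whose layer is assigned to $g$, put $A_v=A(g,H_g)$, using the final set $H_g$.

Take a degeneracy order of $D$. It remains to verify \eqref{eq:Y} for a vertex $v\in W_j$ assigned to $g$. We have $L^g\subseteq A_v$, since $L_j$ is transitive and each tuple of the chain dominates the next. Let $u$ be a neighbor of $v$, assigned to $g'$. Then $g\in H_{g'}$, and $g'<g$ exactly when the edge is directed from $u$ to $v$. By the definition of $A_u$, we have $L^g\subseteq\Gamma_{uv}(y)$ for every $y\in A_u$. So the terms on the left-hand side of \eqref{eq:Y} are distinct terms of $\Sigma(g,H_g)$, which is at most $7^d\Theta\le K^d$.

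By Lemma~\ref{lem:greedy}, $T$ contains $D$. Hence $\orn(D)\le15K^2n\le2^{2530dw}n$.
\end{proof}

\section{Concluding remarks}\label{sec:conclusion}
Theorem~\ref{thm:main} and Proposition~\ref{prop:lower} differ by a factor of $2^{O(d^{6/7})}$. The exponent $6/7$ comes from balancing the parameters $b$, $t$ and $\ell$, and we do not know whether any error term is needed.

\begin{question}
Does every $n$-vertex graded digraph $D$ with maximum in-degree $d$ satisfy $\orn(D)=O(2^dn)$?
\end{question}

The optimal base is still unknown for two other measures of sparsity. For degeneracy, Theorem~\ref{thm:degenerate} gives a large base, and it is natural to ask whether $2$ suffices there too. For the total maximum degree $\Delta$, Theorem~\ref{thm:main} gives the bound $2^{(1+o(1))\Delta}n$. Proposition~\ref{prop:lower} does not show that this is sharp, since its examples have out-degree at least $d^2$.

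Finally, the conjecture of Morawski and Wigderson \cite{MW} that $\orn(\vec Q_d)=O(2^d)$ remains open. Our argument allows the samplers of all vertices in a layer to concentrate on the same small set. A natural route below $3^{d+o(d)}$ would be to show that they can be spread over different parts of the tournament.

\end{document}
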